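\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\C{\mathfrak C}
\def\p{\mathfrak p}
\def\q{\mathfrak q}
\def\rr{\mathfrak r}
\def\KK{\mathbb K}
\def\DD{\mathbb D}
\def\FF{\mathbb F}
\def\GL{\mathrm{GL}}
\def\Sh{\mathrm{Sh}}
\def\tp{\mathrm{tp}}
\def\acl{\mathrm{acl}}
\def\eps{\varepsilon}

\begin{document}

\title{dp-finite simple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An infinite boundedly simple group of dp-rank $d<\omega$ with elements of two different prime orders has finite Morley rank, or embeds in $\GL_d$ of a division ring. In characteristic zero the division ring can be chosen commutative.
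\end{abstract}

\maketitle

\begin{definition}
A definable set $X$ has \emph{dp-rank at most $d$} if, whenever $I_0,\dots,I_d$ are mutually indiscernible over a set $A$ containing the parameters of $X$, and $c\in X$, some $I_i$ is indiscernible over $Ac$.

A group is \emph{boundedly simple} if there is $k<\omega$ such that, for each $g\ne1$, every element is a product of at most $k$ conjugates of $g^{\pm1}$. Equivalently, all groups elementarily equivalent to it are simple.
\end{definition}

Recall that groups of dp-rank $1$ are virtually nilpotent, by a theorem of Wagner \cite{Wa24} building on work of Simon \cite{Si15} and Stonestrom \cite{St23}. In higher rank there are simple groups, and one would like an analogue of the Cherlin--Zilber conjecture for them. Linearity has been proved for definably simple groups in o-minimal structures \cite{PPS00} and in several classes of valued fields of characteristic zero \cite{HHP23,GHM26}. Those proofs obtain an adjoint representation by differentiating over a field, which is either given or supplied by the o-minimal trichotomy. We shall construct one with no field and no topology at hand.

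\begin{theorem}\label{main}
Let $G$ be an infinite boundedly simple group of dp-rank $d<\omega$, definable in a dependent theory $T$. Suppose that $G$ has elements of two different prime orders. Then for every $M\models T$ one of the following holds.
\begin{enumerate}
\item $G$ has finite Morley rank.
\item $G(M)$ embeds in $\GL_d(\KK)$ for a field $\KK$ of characteristic $0$.
\item $G(M)$ embeds in $\GL_d(\DD)$ for a division ring $\DD$ of characteristic $p>0$, and the Shelah expansion of some model of $T$ interprets an infinite field of characteristic $p$.
\end{enumerate}
If $T$ is distal, then \textup{(2)} holds.
\end{theorem}

The hypotheses are satisfied by the simple Chevalley groups over any infinite field of finite dp-rank. The embeddings are embeddings of abstract groups. We have not been able to show that $\DD$ is commutative, nor to remove the assumption on torsion.

The first step adapts to $G$ the infinitesimals which Johnson \cite{Jo19} constructed for fields of finite dp-rank. We then show that conjugation by $G(M)$ moves an infinitesimal element by more than conjugation by infinitesimals does (Proposition~\ref{stab}), and that it preserves orders of magnitude (Proposition~\ref{scale}). These two statements play the part of Gleason's commutator estimate in Hilbert's fifth problem; in the dp-minimal case a related estimate appears in \cite{St23}. They produce an abelian section on which $G(M)$ acts faithfully, and it remains to linearise this action.

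We work in a monster model $\C$ of $T=T^{eq}$, with $G$ as in Theorem~\ref{main} and defined over $\emptyset$. We write $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$. The following facts will be used freely; see \cite{Si15}. Dp-rank is subadditive. A \emph{pattern of depth $m$} in $X$ consists of $m$ uniformly definable families $(X_{i,t})_{t<\omega}$, each of pairwise disjoint sets, such that $X\cap\bigcap_iX_{i,t_i}\ne\emptyset$ for every choice of the $t_i$. It forces $X$ to have dp-rank at least $m$. By the Baldwin--Saxl condition, a finite intersection of uniformly definable subgroups is an intersection of boundedly many of them.

The Shelah expansion $\C^\Sh$ of $\C$ by the externally definable sets eliminates quantifiers. So it is dependent, dp-ranks are unchanged, and repeating the construction adds no new sets. In an elementary extension of $\C^\Sh$ the new predicates remain externally definable in the original language. Directed unions and intersections of uniformly definable sets are externally definable, and hence so is any intersection of uniformly definable subgroups.

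\begin{lemma}\label{finite}
The finite members of a uniformly definable family of subsets of $G$ have bounded size.
\end{lemma}
\begin{proof}
Centralisers of non-trivial elements have infinite index. So by Neumann's lemma, for finite $X,Y\subset G$ there is $g$ with $Y^{-1}Y\cap(XX^{-1})^g=\{1\}$, and then multiplication is injective on $Y\times X^g$. Inductively, it is injective on $X^{g_0}\times\dots\times X^{g_d}$ for suitable $g_i$. If the sizes were unbounded, compactness would give this for an infinite definable $X$, and $G$ would have dp-rank greater than $d$.
\end{proof}

\begin{lemma}\label{sm}
If $G$ has a strongly minimal definable subset $Q$, it has finite Morley rank.
\end{lemma}
\begin{proof}
We follow the proof of Zilber's indecomposability theorem. As $Q$ is stably embedded, a finite product $Z$ of conjugates of $Q$ is in definable bijection with a set in $Q^{eq}$. So Morley rank is finite and definable on $Z$. Over a model, an element of $Z$ of rank $s$ is interalgebraic with $s$ independent generics of $Q$, whence $s\le d$. Choose $Z$ of maximal rank and a global type $\p$ of this rank in $Z$. Its left stabiliser $H$ is definable and contained in $ZZ^{-1}$.

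For any $g$, the types $x\p$ with $x\in Q^g$ have maximal rank in $Q^gZ$, so there are finitely many of them. Hence every conjugate of $H$ has a left coset containing all but $s'$ points of $Q$, where $s'$ is independent of the conjugate. Let $l$ be the Baldwin--Saxl bound for the conjugates of $H$, and fix $ls'+2$ points of $Q$. Every finite intersection of conjugates contains $x^{-1}x'$ for two distinct ones among these points. Thus $\bigcap_gH^g\neq1$, and $H=G$ by simplicity.
\end{proof}

From now on we assume that $G$ does not have finite Morley rank. By Lemmas~\ref{finite} and~\ref{sm}, an infinite subset of $G$ definable over a model $N$ splits into any finite number of infinite $N$-definable pieces.

We shall call a finite product of infinite definable subsets of $G$ a \emph{box}, and an \emph{$N$-box} if it is $N$-definable. A set \emph{decides} $X$ if it is contained in $X$ or disjoint from $X$.

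\begin{lemma}\label{decide}
Let $N$ be a small model, and $X\subseteq G^m$ be $\C$-definable. Every $N$-box $B\subseteq G^m$ contains an $N$-box deciding $X$.
\end{lemma}

It follows that the definable subsets of $G^m$ containing no $N$-box form an ideal. So every $N$-box belongs to a global type all of whose members contain an $N$-box. We call such a type \emph{$N$-broad}.

\begin{proof}
Let $m=1$ and $X=\varphi(\C,c)$. Suppose that $X$ splits every infinite $N$-definable subset of $B$ into two infinite parts. By Lemma~\ref{finite}, any finitely many such subsets are then split in this way by some $\varphi(x,c')$ with $c'\in N$. Iterating, we see that $\varphi$ has the independence property. So there is an infinite $N$-definable $Q\subseteq B$ such that $Q\cap X$ or $Q\setminus X$ is finite, of size $s$ say. Split $Q$ into $s+1$ infinite $N$-definable pieces; one of them decides $X$.

Now let $B=B_1\times Q$. By the case $m=1$ there is an $N$-broad type containing $Q$. Let $c$ realise it over $N$ and the parameters of $X$. By induction some $N$-box $B_1'\subseteq B_1$ decides the fibre $X_c$. The set of $y\in Q$ such that $B_1'$ decides $X_y$ in the same way contains $c$, and so contains an infinite $N$-definable set $Q'$. Then $B_1'\times Q'$ decides $X$.
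\end{proof}

Put $\pi(x_1,\dots,x_m)=x_1\cdots x_m$. A box on which $\pi$ has finite fibres has at most $d$ factors; we call it a \emph{frame} if the number of its factors is as large as possible. A definable subset of $G$ is \emph{heavy} if it contains $\pi(B)$ for some frame $B$. Sub-boxes of frames are frames, and heaviness is preserved by inversion and by left and right translation. The second half of the next proof is modelled on Johnson's treatment of critical sets \cite[Section 4]{Jo19}.

\begin{lemma}\label{absorb}
If $B$ is a frame and $C$ any box, there are sub-boxes $B'\subseteq B$ and $C'\subseteq C$, and $g\in G$, such that $\pi(C')\,g\,\pi(B')\subseteq\pi(B)$.
\end{lemma}
\begin{proof}
It is enough to treat boxes $C$ with one factor. Indeed, having found $B'$ and $g$ for all factors but the last one $Q$, we apply this case to $B'$ and $g^{-1}Q$.

So let $C\subseteq G$, put $Q=C^{-1}$, and let $N$ be a small model over which $B$ and $Q$ are defined. Fix $x\in Q\setminus N$, and put
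$$X_y=\{b\in B:x\pi(b)\in y\pi(B)\}\qquad(y\in Q).$$
The set $\Sigma$ of those $y\in Q$ for which $X_y$ meets every $N$-box in $B$ is type-definable over $Nx$. If it is infinite, take $y\in\Sigma\setminus\acl(Nx)$. By Lemma~\ref{decide} the set $X_y$ contains an $N$-box $B'$. Then $Q'=\{y'\in Q:B'\subseteq X_{y'}\}$ is infinite, and $Q'^{-1}x\,\pi(B')\subseteq\pi(B)$, as required.

Suppose that $\Sigma$ is finite. By compactness there are $N$-boxes $B_1,\dots,B_m\subseteq B$ such that $X_y$ meets all of them for only finitely many $y$. Let $b_j\in B_j$ realise an $N$-broad type over $Nxb_{<j}$, and put $s_j=x\pi(b_j)$. Only finitely many $y\in Q$ satisfy $s_j\in y\pi(B)$ for all $j$, so $x\in\acl(Ns_1\dots s_m)$. Choose $j$ such that $x$ is algebraic over $Ns_{\le j}$ but not over $Ns_{<j}$. Then $(x,b_j)\in\acl(Ns_{\le j})$. Hence $(x,b_j)$ lies in an $Ns_{<j}$-definable set $Z$ on which $(y,b)\mapsto y\pi(b)$ has finite fibres. The fibre $Z_x$ contains $b_j$, and therefore contains an $N$-box $B''$. The set $Q''=\{y:B''\subseteq Z_y\}$ contains $x$, so it is infinite. Now $\pi$ has finite fibres on $Q''\times B''$, which has more factors than a frame, a contradiction.
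\end{proof}

\begin{proposition}\label{top}
The sets $V=ZZ^{-1}$ with $Z$ heavy form a basis of neighbourhoods of $1$ for a group topology on $G$. Every heavy set contains a right translate of $VV$ for some such $V$.
\end{proposition}
\begin{proof}
Let $X$ and $Y$ be heavy. By Lemma~\ref{absorb} some $X\cap Yg$ is heavy, so the sets $V$ form a filter basis. They are symmetric and heavy, and are permuted by conjugation. By inversion, some $X\cap gY$ is heavy as well.

Lemma~\ref{absorb} also shows that $X$ contains a product of two heavy sets, and hence a product $X_1X_2X_3X_4$ of four. Choose a heavy $Z$ with $g_1Z\subseteq X_1$ and $g_2Z\subseteq X_2^{-1}$. Then $X_1X_2$ contains $(g_1Z)(g_1Z)^{-1}g_1g_2^{-1}$, a right translate of a basic set. The same holds for $X_3X_4$, so $VVh\subseteq X$ for some basic $V$ and some $h$. As $h\in X$, we get $VV\subseteq XX^{-1}$.
\end{proof}

In particular, a definable subgroup is heavy if and only if it is open.

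\begin{lemma}\label{cent}
No non-trivial element of $G$ has an open centraliser.
\end{lemma}
\begin{proof}
The elements with open centraliser form a normal subgroup, so suppose that all centralisers are open. There is $l$ such that the centraliser of any finite set is that of an $l$-tuple.

We first claim that if $A$ is a definable subgroup and $X=x^A$ is infinite, then $X\cap C_G(\bar c)x$ is infinite for every finite $\bar c$. Otherwise, let $N$ be a small model containing $x$, $\bar c$ and the parameters of $A$. By compactness there is an $l$-tuple $\bar e$ with $C_G(\bar e)\le C_G(G(N))$. The definable set
$$X'=\{x'\in X: X\cap C_G(\bar e)x'\text{ is finite}\}$$
contains $x^{A(N)}$, so it is infinite. But $C_G(\bar e)$ is heavy, so by Lemma~\ref{absorb} one of its right cosets contains infinitely many points of $X'$. This is absurd.

Let $\tau$ and $\sigma$ have different prime orders $\ell$ and $\ell'$. If $E\ni\tau$ is a finite elementary abelian $\ell$-group, the infinitely many elements of $\tau^G\cap C_G(E)\tau$ have order $\ell$ and centralise $E$. So $E$ can be arbitrarily large. As $E\le Z(C_G(E))$, compactness gives an $l$-tuple $\bar c$ such that $A=\{v\in Z(C_G(\bar c)):v^\ell=1\}$ is infinite.

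If $\sigma^A$ were infinite, the claim would give $v\in A$ with $1\ne\sigma^v\sigma^{-1}\in C_G(\sigma,\bar c)$. This commutator commutes with $v$ and $\sigma$, so its order divides both $\ell$ and $\ell'$, which is impossible. Thus $C_A(\sigma)$ has finite index in $A$. The same holds for all conjugates of $\sigma$, with bounded index. By Baldwin--Saxl, $C_A(\sigma^G)$ has finite index in $A$. But it is trivial, since $\sigma^G$ generates $G$.
\end{proof}

Fix a small model $M$ and put $\Gamma=G(M)$. Since $M$ may be enlarged in Theorem~\ref{main}, we assume $|\Gamma|>2^{\aleph_0}$. Let $\mu$ be the intersection of the sets $ZZ^{-1}$, where $Z$ is heavy and $M$-definable. By Lemma~\ref{finite} the witnesses in Proposition~\ref{top} can be found in $M$. So $\mu$ is an infinite type-definable subgroup normalised by $\Gamma$.

A \emph{cell} is a finite product of heavy $M$-definable sets. Each factor of a cell contains the image of an $M$-definable frame. So by Lemma~\ref{decide}, any definable subset of $G^m$ is decided by some subcell of any given cell. Hence the definable sets containing no cell, which we call \emph{thin}, form an ideal. We shall call a global type \emph{generic} if it contains no thin set. Generic types are finitely satisfiable in $M$, every cell belongs to one, and there is one concentrated on $\mu$. By Proposition~\ref{top}, every cell $U\subseteq G^m$ has a subcell $U'$ with $U'\mu^m\subseteq U$. So the symmetric difference of a definable set and its right translate by an element of $\mu^m$ is thin, and generic types are invariant under right translation by $\mu^m$.

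Consider the following first-order property of a group $H$, which passes to quotients.
\begin{itemize}
\item[$(*)$] For all $u_0,\dots,u_d\in H$ there is $i$ such that every $[u_i,h]$ with $h\in H$ is a product of at most $4d$ conjugates of elements $u_j^{\pm1}$ with $j\ne i$.
\end{itemize}

\begin{lemma}\label{star}
The group $\mu$ satisfies $(*)$.
\end{lemma}
\begin{proof}
Put $Y_i=\prod_{j\ne i}u_j^\mu$ and $E_i=Y_iY_i^{-1}$. These are normal subsets of $\mu$, type-definable over $M\bar u$. Let $(\eps_t)_{t<\omega}$ be a Morley sequence over $M\bar u$ in a generic type $\p$ concentrated on $\mu$. Suppose that $u_i^{\eps_0}Y_i\cap u_i^{\eps_1}Y_i=\emptyset$ for all $i$. By compactness and indiscernibility there are definable $Y_i'\supseteq Y_i$ such that, for each $i$, the sets $u_i^{\eps_t}Y_i'$ are pairwise disjoint. The products $u_0^{\eps_{t_0}}\cdots u_d^{\eps_{t_d}}$ show that they form a pattern of depth $d+1$, which is impossible.

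So $u_i^{-\eps_0}u_i^{\eps_1}\in E_i$ for some $i$. Conjugating by $\eps_0^{-1}$ and using right invariance, we get $[u_i,x]\in E_i$ for all $x\models\p|M\bar u$. Given $\eps\in\mu$, take $x\models\p|M\bar u\eps$. Then $[u_i,\eps]=[u_i,x\eps]\,[u_i,x]^{-\eps}\in E_iE_i$.
\end{proof}

\begin{proposition}\label{stab}
Let $1\ne a\in\mu$. There are an externally definable subgroup $K\le G$ normalised by $\mu$, and a generic type $\p_*$ on $G$, such that:
\begin{enumerate}
\item $[a,\eps]^t\in K$ whenever $\eps\in\mu$ and $t\models\p_*|Ma\eps$;
\item $[a,\gamma]\notin K$ for some $\gamma\in\Gamma$.
\end{enumerate}
\end{proposition}
\begin{proof}
For a cell $W=\prod_jW_j$ put
$$Y(W)=\prod_j(a^{W_j}\cap\mu)^\mu\quad\text{and}\quad E(W)=Y(W)Y(W)^{-1}.$$
These are normal subsets of $\mu$, type-definable over $Ma$. If $x\in\mu$ and $\tp(t/Mx)$ is finitely satisfiable in $\Gamma$, then $x^t\in\mu$. Say that $W$ \emph{absorbs} a generic type $\p$ on $G$ if $a^{-t}a^{t'}\in E(W)$ for $t\models\p|Ma$ and $t'\models\p|Mat$.

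Given a cell $U=U_0\times\dots\times U_d$, write $U_{\ne i}=\prod_{j\ne i}U_j$. Call $i$ \emph{free on $U$} if every subcell of $U_i$ belongs to a generic type not absorbed by $U_{\ne i}$. Then $i$ is free on all subcells of $U$. It is impossible that all indices are free on the same cell $U$. For otherwise choose $\p_i\ni U_i$ not absorbed by $U_{\neq i}$, and a Morley sequence $(t_{i,s})_{s<\omega}$ in $\p_i$ over $Ma$. As in Lemma~\ref{star}, the sets $a^{t_{i,s}}Y(U_{\ne i})$ give rise to a pattern of depth $d+1$. Shrinking for each index in turn, we therefore find $U$ and $i$ such that $i$ is free on no subcell of $U$. Fix a generic type $\p_*\ni U_i$.

Let $\eps\in\mu$ and $b=[a,\eps]$. We claim that
\begin{equation}\label{abs}
b^t\in E(W)E(W')\quad\text{for $t\models\p_*|Ma\eps$ and all subcells $W,W'$ of $U_{\ne i}$.}
\end{equation}
Using twice that $i$ is not free, we see that any subcell of $U_i$ belongs to a generic type $\p$ absorbed by both $W$ and $W'$. Take $t\models\p|Ma\eps$ and $t'\models\p|Ma\eps t$, and put $\eta=\eps^t\in\mu$. Then $t'\eta^{-1}\models\p|Mat$, so $a^{-t}a^{t'}\in E(W)$ and $a^{-t}a^{t'\eta^{-1}}\in E(W')$. Conjugating the second element by $\eta$, we obtain
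$$b^t=a^{-t}a^{t\eta}=(a^{-t}a^{t'})(a^{-t\eta}a^{t'})^{-1}\in E(W)E(W').$$
Thus for every $Ma$-definable $E\supseteq E(W)E(W')$ the set $\{x\in U_i:b^x\notin E\}$ is thin, and does not belong to $\p_*$. This proves (\ref{abs}).

Put $m=2d$, $\Omega=U_{\ne i}\times U_{\ne i}$ and $F(\bar y)=a^{y_1}\cdots a^{y_m}$. Let $\mathcal R$ be the set of types $F(\q)$, where $\q$ is a generic type containing $\Omega$. As $F(\bar y)^\eps=F(y_1\eps,\dots,y_m\eps)$, every $\rr\in\mathcal R$ is invariant under conjugation by $\mu$. So
$$S=\{g\in\mu:g\rr=\rr\text{ for all }\rr\in\mathcal R\}$$
is normal in $\mu$, and also stabilises every $\rr\in\mathcal R$ on the right.

The elements $g=b^t$ in (\ref{abs}) lie in $S$. Otherwise there are $\rr\in\mathcal R$ and $X\in\rr$ with $gX\notin\rr$, and hence a subcell $\Omega'$ of $\Omega$ with $F(\Omega')\subseteq X\setminus gX$. So $g\notin F(\Omega')F(\Omega')^{-1}$. Choose a cell $W\times W'$ with $(W\times W')\mu^m\subseteq\Omega'$. Then $Y(W)Y(W')\subseteq F(\Omega')$. Since normal subsets of $\mu$ commute, $E(W)E(W')\subseteq F(\Omega')F(\Omega')^{-1}$, contradicting (\ref{abs}).

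Next, suppose that $[a,\gamma]\in S$ for all $\gamma\in\Gamma$, so that $F(\Gamma^m)\subseteq a^mS$. By Lemma~\ref{cent} the map $F$ is constant on no cell. So, deciding the relation $F(\bar y)=F(\bar z)$, we find subcells $\Omega^+,\Omega^-$ of $\Omega$ with disjoint images under $F$. Let $\Omega_1\times\Omega_2\subseteq\Omega^+\times\Omega^-$ be a cell deciding the relation
\begin{equation}\label{rel}
F(\bar y)\,a^{-m}F(\bar z)\in F(\Omega^+).
\end{equation}
If $\bar z\in\Omega_2(M)$, then $a^{-m}F(\bar z)\in S$, so (\ref{rel}) holds for generic $\bar y\in\Omega_1$. If $\bar y\in\Omega_1(M)$, then $F(\bar y)a^{-m}\in S$, so for generic $\bar z\in\Omega_2$ the product lies in $F(\Omega^-)$, and (\ref{rel}) fails. This is a contradiction.

Hence there are $\gamma\in\Gamma$, $\rr\in\mathcal R$ and $X\in\rr$ with $[a,\gamma]X\notin\rr$. Put
$$K=\{g\in G:\text{for all $h,h'\in G$, }\ ghXh'\in\rr\iff hXh'\in\rr\}.$$
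This is a subgroup definable in $\C^\Sh$ and normalised by $\mu$. It contains $S$, and does not contain $[a,\gamma]$.
\end{proof}

The element $t$ in Proposition~\ref{stab} is a limit of elements of $\Gamma$. In order to get rid of it we must compare an infinitesimal with its $\Gamma$-conjugates, and here torsion is needed again.

\begin{lemma}\label{poset}
An infinite boundedly simple group with a non-trivial element of finite order acts trivially on any partial order of finite width.
\end{lemma}
\begin{proof}
Suppose that $\Omega$ is an orbit with more than one point. Then $\Omega$ is infinite, so it has two comparable points, and by transitivity no maximal element. By Dilworth's theorem it is a union of finitely many chains $C_j$.

Let $I$ be a directed initial segment with no upper bound in $\Omega$. Some $I\cap C_j$ is cofinal in $I$, and $C_j\subseteq I$, since a point of $C_j\setminus I$ would bound $I$. So there are only finitely many such $I$. Each is therefore invariant, and equal to $\Omega$. Since $\Omega$ has no maximal element, some $C_j$ is unbounded, whence $\Omega$ is directed. Every proper initial segment is a finite union of directed ones, so it has an upper bound. Thus for each $x$ there is a strict upper bound $x^+$ of $\{x\}\cup\{y:y\not\ge x\}$.

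An element of finite order maps $z$ to a point equal to or incomparable with $z$. If $z\ge x^+$, this point is $\ge x$. Fix $x_0$ and put $x_{j+1}=x_j^+$. Then a product of at most $k$ elements of finite order maps $x_{k+1}$ to a point $\ge x_1$. For suitable $k$ all elements are such products, so $x_0$ is not in the orbit of $x_{k+1}$, a contradiction.
\end{proof}

A \emph{derived sequence from $x$} in a group $H$ is a sequence with $x_0=x$ and $x_{j+1}=[x_j,x_j^{h_j}]$, where $h_j\in H$.

\begin{proposition}\label{scale}
There are $n,s<\omega$ such that for all $x\in\mu$ and $\gamma\in\Gamma$, the term $x_n$ of any derived sequence from $x$ in $\mu$ is a product of at most $s$ conjugates in $\mu$ of $(x^\gamma)^{\pm1}$.
\end{proposition}
\begin{proof}
Let $(H,\Gamma')$ be an $\aleph_1$-saturated elementary extension of the two-sorted structure $(\mu,\Gamma)$, with the two group laws and the action. Then $H$ satisfies $(*)$, and Lemma~\ref{poset} applies to $\Gamma'$. Call a proper normal subgroup $P$ of $H$ \emph{prime} if $[L,L']\le P$ implies $L\le P$ or $L'\le P$, for normal $L$ and $L'$.

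Suppose that $P_0,\dots,P_d$ are pairwise incomparable primes. Then we can choose $u_i\in\bigcap_{j\ne i}P_j\setminus P_i$. By $(*)$ there is $i$ with $[\langle u_i^H\rangle,H]\le P_i$, which contradicts primality. So the primes form a partial order of finite width, and all of them are $\Gamma'$-invariant.

Note that $x_{j+1}$ is a product of four conjugates of $x_j^{\pm1}$. So if the proposition fails, saturation yields $x\in H$, $\gamma\in\Gamma'$ and a derived sequence from $x$ with no term in the normal closure of $x^\gamma$. Let $P$ be a normal subgroup containing $x^\gamma$, and maximal subject to containing no $x_j$. If $L$ and $L'$ are strictly larger normal subgroups, both contain some common $x_j$, and $x_{j+1}\in[L,L']$. Hence $P$ is prime. But it contains $x^\gamma$ and not $x$, a contradiction.
\end{proof}

\begin{lemma}\label{sol}
Let $H$ satisfy $(*)$, and let $R_n$ be the set of $x\in H$ such that $x_n=1$ for every derived sequence from $x$. Then $\langle R_n\rangle$ is soluble.
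\end{lemma}
\begin{proof}
We have $R_0=\{1\}$, and any element of $R_{n+1}$ has abelian normal closure modulo $\langle R_n\rangle$. So it suffices to show that in a group $H$ satisfying $(*)$, the subgroup $L$ generated by all elements with abelian normal closure is soluble.

Let $L_0,\dots,L_d$ be abelian normal closures of single elements. By $(*)$ there is $i$ with $[L_i,H]\le\prod_{j\ne i}L_j$. So $[[L_0,H],\dots,[L_d,H]]$ is contained in a product of iterated commutators of normal subgroups, in each of which some $L_j$ occurs twice. These are trivial. Thus $[L,H]$ is nilpotent, and $L$ is soluble.
\end{proof}

\begin{proposition}\label{top2}
Let $1\ne a\in\mu$. There is an externally definable subgroup $K_0\le G$, normalised by $\mu\Gamma$, such that $\langle a^{\Gamma\mu}\rangle$ is soluble modulo $K_0$, and $[a,\gamma]\notin K_0$ for some $\gamma\in\Gamma$. In particular $a\notin K_0$.
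\end{proposition}
\begin{proof}
Take $K$ and $\p_*$ from Proposition~\ref{stab}, take $n$ and $s$ from Proposition~\ref{scale}, and put $K_0=\bigcap_{\gamma\in\Gamma}K^\gamma$. Only solubility needs proof.

Let $b=[a,\eps]$ with $\eps\in\mu$, let $\delta\in\Gamma$, and consider a derived sequence $(x_j)$ from $b^\delta$ in $\mu$. The set of $y\in G$ such that $x_n$ is a product of at most $s$ $\mu$-conjugates of $(b^y)^{\pm1}$ is type-definable over $Ma\eps x_n$, and contains $\Gamma$. By finite satisfiability it contains any $t\models\p_*|Ma\eps x_n$. As $b^t\in K$, we get $x_n\in K$. The same applies to every $\Gamma$-conjugate of the sequence, so $x_n\in K_0$.

By Lemma~\ref{sol}, applied to $\mu/(\mu\cap K_0)$, the normal subgroup of $\mu$ generated by all the $[a,\eps]^\delta$ is soluble modulo $K_0$. It contains the derived subgroup of $\langle a^{\Gamma\mu}\rangle$.
\end{proof}

We now have our adjoint representation.

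\begin{cor}\label{ad}
There is an abelian section $A$ of $G$, definable in $\C^\Sh$, on which $\Gamma$ acts faithfully by conjugation. It can be chosen torsion-free or of prime exponent.
\end{cor}
\begin{proof}
All definability is meant in $\C^\Sh$. Since $\Gamma$ is simple, a non-trivial action is faithful. Since it is perfect, it acts trivially on a group as soon as it acts trivially on an invariant normal subgroup and on the quotient.

By Proposition~\ref{top2}, the definable section $L=N_G(K_0)/K_0$ has a soluble $\Gamma$-invariant subgroup $\Delta$ on which $\Gamma$ acts non-trivially. Let $\Delta_0$ be the last non-trivial term of its derived series. Then $A=Z(C_L(\Delta_0))$ is definable and abelian, contains $\Delta_0$, and is normalised by $\Delta$ and $\Gamma$. If $\Gamma$ centralises $A$, it acts non-trivially on $\Delta A/A\le N_L(A)/A$, which has smaller derived length. So by induction we may assume that $\Gamma$ acts non-trivially on $A$.

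We write $A$ additively. If $\Gamma$ acts non-trivially on the $p$-torsion subgroup $A[p]$ for some prime $p$, we are done. Otherwise, if $pv\in C_A(\Gamma)$, then $\gamma\mapsto\gamma v-v$ is a homomorphism from $\Gamma$ to $A[p]$, and must be trivial. So the definable group $A/C_A(\Gamma)$ is torsion-free, and $\Gamma$ acts on it non-trivially.
\end{proof}

Let $O\ge\Gamma$ be the common normaliser of the two subgroups defining $A$. For the next three statements we work in a sufficiently saturated elementary extension of the two-sorted structure $(O,A)$, with the group laws and the action. Note that $A$ has dp-rank at most $d$. For a subset $X$ of an abelian group, $X^{+e}$ denotes the set of sums of $e$ elements of $X$.

\begin{lemma}\label{diff}
Let $X\subseteq A^m$ be definable, and suppose that $X^{+(e+1)}$ has dp-rank at most $e$. If $(x_t)_{t<\omega}$ is a sequence in $X$ indiscernible over the parameters of $X$, the group generated by the differences $x_t-x_{t'}$ is contained in $X^{+e}-X^{+e}$.
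\end{lemma}
\begin{proof}
Name the parameters. Take an indiscernible sequence $I_0+\dots+I_e$ with the same Ehrenfeucht--Mostowski type, where $I_i=(x_{i,t})_{t\in\mathbb Q}$, and put $z=\sum_ix_{i,0}$. Some $I_i$ is indiscernible over $z$. It is also indiscernible over $w=z-x_{i,0}\in X^{+e}$. An automorphism fixing $z$ and shifting $I_i$ by $t$ therefore preserves $\tp(w/I_i)$, and it maps $w$ to $w+x_{i,0}-x_{i,t}$. So $\tp(w/I_i)$ is invariant under translation by the group generated by the differences of $I_i$. The result follows.
\end{proof}

The next proposition is an analogue of the linearisation theorem of Loveys and Wagner \cite{LW93} for torsion-free modules of finite Morley rank.

\begin{proposition}\label{zero}
If $A$ is torsion-free, $\Gamma$ embeds in $\GL_d(\KK)$ for a field $\KK$ of characteristic $0$.
\end{proposition}
\begin{proof}
Let $R$ be the ring of endomorphisms of $A$ generated by $O$, and $R_k$ the set of sums of at most $k$ terms $\pm y$ with $y\in O$. Put $e=d^2$.

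There are no $v_0,\dots,v_d\in A$ and $r_0,\dots,r_d\in R$ such that $r_iv_j=0$ exactly when $i\ne j$, for the sets $\{x:r_ix=t\,r_iv_i\}$ would form a pattern of depth $d+1$. Hence every finite tuple $\bar v$ from $A$ has a subtuple of length at most $d$ with the same annihilator in $R$. So $R_k\bar v$ embeds definably in $A^d$, and has dp-rank at most $e$.

Fix an integer $n$. By Lemma~\ref{diff} applied to $O\bar v$, if $(y_t)_{t<\omega}$ is a $\bar v$-indiscernible sequence in $O$, then $n(y_0-y_1)\bar v\in R_{2e}\bar v$. By Ramsey's theorem and compactness there is $m$ such that for all $\bar v\in A^d$ and $y_1,\dots,y_m\in O$, some $t<t'$ satisfy
$$n(y_t-y_{t'})\bar v\in R_{2e}\bar v.$$
By the previous paragraph, the same $m$ works for tuples $\bar v$ of any length. Given $y_1,\dots,y_m$, a single pair $t<t'$ then works for all $\bar v$, since otherwise we could concatenate counterexamples. It follows that if $y,y'$ begin an infinite indiscernible sequence in $O$, then $y-y'$ lies in
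$$I=\{r\in R:\text{for some $k$, we have $nr\bar v\in R_k\bar v$ for all $n\in\mathbb Z$ and all finite $\bar v$}\}.$$
This is a two-sided ideal. As $|\Gamma|>2^{\aleph_0}$, two distinct elements $\gamma,\gamma'$ of $\Gamma$ have the same type over a countable model. Then there is $y$ such that both $\gamma,y$ and $\gamma',y$ begin indiscernible sequences, so $\gamma-\gamma'\in I$. By simplicity $\gamma-1\in I$ for all $\gamma\in\Gamma$.

We claim that the Capelli polynomial
$$c(r_0,\dots,r_e;x_1,\dots,x_e)=\sum_\sigma\mathrm{sgn}(\sigma)\,r_{\sigma(0)}x_1r_{\sigma(1)}\cdots x_er_{\sigma(e)}$$
vanishes whenever $r_i\in I$ and $x_i\in R$. Suppose that $w=c(\bar r;\bar x)v\ne0$ for some $v\in A$. For $r\in R$ let $\Phi_i(r)$ be the result of replacing $r_i$ by $r$ in this expression. There are a finite tuple $\bar v$ and definable homomorphisms $f_i:A^{|\bar v|}\to A$ with $\Phi_i(r)=f_i(r\bar v)$ for all $i$ and $r$. Since $c$ is alternating,
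$$f_i\Big(\sum_jt_jr_j\bar v\Big)=t_iw\qquad\text{for all }t_0,\dots,t_e<\omega.$$
By the definition of $I$, all the tuples $\sum_jt_jr_j\bar v$ lie in a single $R_k\bar v$. So the sets $f_i^{-1}(tw)$ form a pattern of depth $e+1$ in $R_k\bar v$. This proves the claim.

Let $\Lambda$ be the $\mathbb Q$-algebra of endomorphisms of $A\otimes\mathbb Q$ generated by $\Gamma$, and $J$ the ideal spanned by the $\gamma-1$. Then $c$ vanishes for $r_i\in J$ and $x_i\in\Lambda$. As $J$ contains all additive commutators, $\Lambda$ satisfies a polynomial identity. If $1\ne\tau\in\Gamma$ has finite order, $\tau-1$ is not nilpotent, so it lies outside some prime ideal $P$ of $\Lambda$. By Posner's theorem \cite{Ro80}, the ring of central fractions of $\Lambda/P$ is central simple, of some finite dimension $n^2$ over its centre. It is spanned by the image of $J$, so it satisfies $c=0$. Matrices of size $n$ satisfy this identity only if $n^2\le e$ \cite{Ro80}, whence $n\le d$. Passing to a splitting field $\KK$, we get a homomorphism $\Gamma\to\GL_n(\KK)$ which does not kill $\tau$, and so is injective.
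\end{proof}

\begin{proposition}\label{charp}
If $A$ has prime exponent $p$, then $\Gamma$ embeds in $\GL_d(\DD)$ for a division ring $\DD$ of characteristic $p$. If in addition $\Gamma$ has an element of infinite order, the Shelah expansion of some model of $T$ interprets an infinite field of characteristic $p$.
\end{proposition}
\begin{proof}
Consider the abelian category of interpretable abelian groups modulo finite ones. In it $A$ has Goldie dimension at most $d$, so it has an essential subobject which is a direct sum of at most $d$ uniform objects. Following \cite{GO66}, form the ring of germs of morphisms to $A$ from essential subobjects of $A$, two morphisms being identified if they agree on an essential subobject. A non-zero germ between uniform objects is invertible. So this ring is a product of matrix rings $M_{n_i}(\DD_i)$ over division rings of characteristic $p$, with $\sum_in_i\le d$.

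By hypothesis there is $\sigma\in\Gamma$ of prime order different from $p$, and $A=C_A(\sigma)\oplus(\sigma-1)A$. If $(\sigma-1)A$ were finite, then $C_A(\Gamma)=\bigcap_\gamma C_A(\sigma^\gamma)$ would have finite index by Baldwin--Saxl. Then $\Gamma$ would act trivially on $A/C_A(\Gamma)$, and hence on $A$. So $C_A(\sigma)$ is not essential, the germ of $\sigma$ is not $1$, and $\Gamma$ embeds in some $\GL_{n_i}(\DD_i)$.

Now let $\gamma\in\Gamma$ have infinite order, and put $C=Z(C_O(\gamma))$. No non-zero $f\in\FF_p[x]$ has $f(\gamma)=0$. So by compactness there is $v\in A$ with $f(\gamma)v\ne0$ for all such $f$. The group generated by $X=Cv$ is definable. Indeed, otherwise there are arbitrarily long sums of elements of $X$ which cannot be shortened, and their subsums cannot be shortened either. So there is a sequence $(x_t)$ in $X$, indiscernible over the parameters, such that no $\sum_{t<n}x_t$ is a sum of fewer than $n$ elements of $X$. But for $n=p(d+1)$ this sum equals $\sum_{t<n}(x_t-x_0)$, which by Lemma~\ref{diff} lies in $X^{+d}-X^{+d}\subseteq X^{+pd}$.

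Thus $S=\FF_p[C]/\mathrm{ann}(v)\cong\langle X\rangle$ is a definable commutative ring containing the polynomial ring $\FF_p[\gamma]$. Choose a prime ideal $P$ of $S$ with $P\cap\FF_p[\gamma]=0$. As observed by Johnson \cite{Jo23}, it is externally definable: its complement is the directed union of the sets of divisors of the elements outside $P$. The fraction field of $S/P$ is as required.
\end{proof}

We return to $\C$.

\begin{lemma}\label{exp}
The group $G$ has infinite exponent.
\end{lemma}
\begin{proof}
Suppose not. We show first that $\mu$ is locally finite. By the solution of the restricted Burnside problem \cite{Ze}, finite groups of given exponent and number of generators have bounded order. So the derived series of a finitely generated subgroup of $\mu$ stops at a perfect subgroup of finite index. If this subgroup is non-trivial, its normal closure $L$ in $\mu$ is perfect and finitely generated as a normal subgroup. Hence every proper $\mu$-invariant subgroup of $L$ lies in a maximal one. Modulo the intersection of $s$ distinct maximal ones, $L$ is a direct product of $s$ non-abelian minimal normal subgroups, so $s\le d$ by $(*)$. We can therefore choose $a\in L$ outside all the maximal ones. Then $\langle a^\mu\rangle=L$ is perfect, contradicting Proposition~\ref{top2}.

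A linear group of finite exponent in characteristic $0$ is finite. So by Corollary~\ref{ad} and Propositions~\ref{zero} and~\ref{charp}, the group $\Gamma$ embeds in $\GL_d(\DD)$, with $\DD$ of characteristic $p>0$. So does every finite $H\le\mu$, since $H$ has a copy in $\Gamma$. The finite subring of $M_d(\DD)$ generated by $H$ has a radical $J$ with $J^d=0$. The quotient by $J$ is a product of matrix rings over finite fields, whose sizes add up to at most $d$ because orthogonal idempotents lift. By Burnside's theorem, an absolutely irreducible linear group has order bounded in terms of its degree and exponent. Thus $H\cap(1+J)$ has bounded index in $H$, and it is nilpotent of class less than $d$.

By compactness $\mu$ has a nilpotent subgroup of finite index. If $z\ne1$ is central in it, finitely many cosets of $C_G(z)$ cover $\mu$. One of them belongs to a generic type, so $C_G(z)$ is heavy. This contradicts Lemma~\ref{cent}.
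\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that $G$ does not have finite Morley rank. By Lemma~\ref{exp} we may enlarge $M$ so that $\Gamma$ has an element of infinite order. Take $A$ from Corollary~\ref{ad}. If it is torsion-free, Proposition~\ref{zero} gives (2), and otherwise Proposition~\ref{charp} gives (3).

A distal theory has no infinite definable set of finite Morley rank. The Shelah expansions of its models are again distal (see the introduction of \cite{BK18}), and no distal structure interprets an infinite field of positive characteristic \cite[Section 6]{CS18}. So for distal $T$ only (2) can occur.
\end{proof}

\end{document}
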